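\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{\bf On Unparticle Interference in $K^+\rightarrow\pi^++{\rm Missing~Energy}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the inclusive spectrum of $K^+\to\pi^++{\not}E$ through second order in the unparticle couplings, and find its exact minimum over the quark couplings. A deficit is possible only if the effective number of neutrino flavors coupled to a vector unparticle exceeds a critical value, which we give in closed form. For any number of operators of dimension $d\ge2$, with any flavor structure and any contact terms, the invisible $Z$ width limits the reduction of the rate by interference to a fraction $5.5\times10^{-4}$. For a conformal sector the limit is $3.1\times10^{-7}$. The NA62 data therefore bound the quark couplings independently of the neutrino couplings.
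\end{abstract}

\section{}
The rare decay $K^+\to\pi^+\nu\bar\nu$ has now been observed. The NA62 Collaboration finds a branching ratio of $(9.6^{+1.9}_{-1.8})\times10^{-11}$, while the Standard Model (SM) predicts about $8\times10^{-11}$ \cite{NA62new}. The experiment counts events with one pion and nothing else. It thus measures a sum over all invisible final states, and these states may scatter into one another.

This happens in the Unparticle Model of Georgi \cite{Georgi} when a vector operator of the scale invariant sector couples both to $\bar sd$ and to neutrinos. Wu and Zhang \cite{WZ} added the rate of $K^+\to\pi^+\cU$ to the tree-level rate of $K^+\to\pi^+\nu\bar\nu$ with unparticle mediation. They found large interference of either sign, and proposed the distorted spectrum as a signature.

Several related results are known. Grinstein, Intriligator and Rothstein \cite{GIR} pointed out that conformal invariance requires $d\ge3$ for a vector and changes its propagator, and that contact terms can swamp the interference. Zwicky \cite{Zwicky} showed that the unparticle CP asymmetry in $B\to\tau\nu$ is cancelled by a mode with an unparticle in the final state. Fermion loops in the vector propagator were studied in \cite{Barger}, and real and virtual scalar unparticles in the invisible $Z$ width in \cite{FKRZ}. General studies of hidden sectors in kaon decays treat the hidden rate as an incoherent addition \cite{hidden}. To our knowledge the complete inclusive interference has been neither calculated nor bounded.

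Here we do both. Three effects are of the same order as the deficit in \cite{WZ}: annihilation of the neutrino pair into the unparticle sector, unparticle exchange along the neutrino line, and the decay $K^+\to\pi^+\nu\bar\nu\,\cU$. We include them in the spectrum (\ref{full}) and obtain its minimum (\ref{floor}). We then derive a bound (\ref{uniform}) which is uniform in the dimensions and allows lepton flavor violation, and compare with the data.

\section{}
We begin with unparticle emission. For a flavor matrix $M$ let $J^\mu[M]=\bar\nu_L M\gamma^\mu\nu_L$. The interactions are
\begin{align}
\mathcal L&=\left[(\bar sd)^\mu_{V-A}X_\mu+{\rm h.c.}\right]-\sum_aJ_\mu[g_a]\,\cO_a^\mu,\nonumber\\
X^\mu&=J^\mu[G]+\sum_ac_a\cO_a^\mu+\sum_Sc_S\,\partial^\mu\cO_S. \label{L}
\end{align}
The vectors $\cO_a^\mu$, the scalars $\cO_S$ and the $3\times3$ matrices $g_a$ are hermitian. The couplings $c_a$, $c_S$ and the matrix $G$ are complex. In the SM $G$ is diagonal. The vector model of \cite{WZ} has $|c|=|c^q_{\mathcal V}|$ and $g$ equal to $\pm2c^l_{\mathcal V}$ times the unit matrix. We take the neutrinos to be massless and the unparticles to be invisible.

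Different operators are taken to be orthogonal, which can always be arranged in a conformal theory. With $s=q^2$,
\begin{gather}
\int d^4x\,e^{iqx}\langle\cO_a^\mu(x)\cO_b^\nu(0)\rangle
=2\delta_{ab}\,\rho_a(s)\left[-g^{\mu\nu}+(1+\xi_a)\frac{q^\mu q^\nu}{s}\right],\\
\rho_a=\tfrac12A_{d_a}s^{d_a-2},\qquad
A_d=\frac{32\pi^3}{(4\pi)^{2d}\,\Gamma(d)\Gamma(d-1)}.
\end{gather}
This is the normalization of \cite{Georgi}. For a scalar the square bracket is absent. Positivity requires $\xi_a\ge0$. The transverse operator of \cite{WZ} has $\xi=0$, and a conformal primary has $\xi=(d-3)/(d-1)$ \cite{GIR}.

In the decay, $s=m_K^2+m_\pi^2-2m_KE_\pi$ runs from $0$ to $s_0=(m_K-m_\pi)^2$. Put
\begin{equation}
\lambda=(m_K^2+m_\pi^2-s)^2-4m_K^2m_\pi^2,\qquad \Delta=m_K^2-m_\pi^2.
\end{equation}
The sum over invisible states is the Wightman function of $X$, which has the form $2\rho_T(-g^{\mu\nu}+q^\mu q^\nu/s)+2\rho_Lq^\mu q^\nu/s$. Contracted with the hadronic current, the two projectors give $\lambda f_+^2/s$ and $\Delta^2f_0^2/s$, where $f_+$ and $f_0$ are the vector and scalar form factors. The pion phase space gives $\lambda^{1/2}ds/(32\pi^2m_K^3)$, so
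\begin{equation}
\frac{d\Gamma}{ds}=\frac{\lambda^{1/2}}{16\pi^2m_K^3\,s}\left[\lambda f_+^2\rho_T+\Delta^2f_0^2\rho_L\right].
\end{equation}
Free neutrinos have $\rho_L=0$ and $\rho_T=\kappa\|G\|^2$, where $\kappa=s/24\pi$ and $\|G\|^2=\Tr\,G^\dagger G$. Their spectrum is
\begin{equation}
\frac{d\Gamma_0}{ds}=\frac{\|G\|^2\lambda^{3/2}f_+^2}{384\pi^3m_K^3}. \label{tree}
\end{equation}
We study the ratio $R(s)=d\Gamma/d\Gamma_0$. At $g_a=0$ it is $1+E$, with the emission term
\begin{equation}
E=\frac{\sum_a|c_a|^2\rho_a(1+\xi_ah)+\sum_S|c_S|^2s\rho_Sh}{\kappa\|G\|^2},
\qquad h=\frac{\Delta^2f_0^2}{\lambda f_+^2}. \label{E}
\end{equation}

The vector spectrum behaves as $s^{d-3}$ at small $s$. The total rate is therefore infinite for $d\le2$, as it is in neutrino decay \cite{LLW}. A finite branching ratio in this range requires a mass gap \cite{FRS} and depends on it. Our results for vectors with $d\le2$ refer to the spectrum at $s$ well above the gap.

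\section{}
We now include the neutrino couplings. To lowest order in the strangeness changing interaction, $R$ is a quadratic polynomial in the $c$'s,
\begin{equation}
R=R_0+I+E.
\end{equation}
Here $R_0$ is the value at $c=0$ and the interference $I$ is linear in $c$. We calculate $R_0$ through order $g^2$, $I$ at order $g$, and $E$ at order $g^0$. The minimum will lie at $c\sim gG$, where these are all the terms through second order. They involve only the two-point functions of the unparticles, so the hidden sector may be strongly interacting.

\subsection{}
First let the dimensions be non-integral and the contact terms absent, as in \cite{WZ}. The transverse parts of the unparticle propagator and of the neutrino loop are
\begin{align}
D_a&=-\frac{A_{d_a}(-s-i0)^{d_a-2}}{2\sin\pi d_a}=\rho_a(k_a+i),& k_a&=-\cot\pi d_a, \label{D}\\
\Pi&=\frac{s}{24\pi^2}\ln\frac{\mu^2}{-s-i0}=\kappa(\ell+i),& \ell&=\frac1\pi\ln\frac{\mu^2}{s}.
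\end{align}
The divergence of the loop renormalizes the operator $(\bar sd)^\mu_{V-A}\Box\cO_{a\mu}$. We therefore allow the $c_a$ to be polynomials in $s$.

Let $T_a=\Tr(Gg_a)$. Expanding the correlator of $X$ gives $\rho_T={\rm Im}\,\chi$, with
\begin{equation}
\chi=\|G\|^2\Pi+\sum_a\left[|c_a|^2+2\,{\rm Re}(c_a^*T_a)\,\Pi+|T_a|^2\Pi^2\right]D_a+\chi_{\rm ex}. \label{chi}
\end{equation}
In the last term both ends of an unparticle line lie on the same neutrino loop. Scalars and longitudinal components do not mix with the free neutrino currents, because these are conserved. The interference is
\begin{equation}
I=\frac{2}{\|G\|^2}\sum_a\rho_a\,(k_a+\ell)\,{\rm Re}(c_a^*T_a). \label{I}
\end{equation}

Two cuts contribute to (\ref{I}). With $z=c_a^*T_a$, the $\nu\bar\nu$ cut adds $2\kappa\rho_a(k_a{\rm Re}\,z\pm{\rm Im}\,z)$ to $\rho_T$, and the unparticle cut adds $2\kappa\rho_a(\ell\,{\rm Re}\,z\mp{\rm Im}\,z)$. The two signs belong to the two kaon charges. Only the first cut is contained in \cite{WZ}. The second cancels the CP asymmetry by the mechanism of \cite{Zwicky}, and it also changes the CP-even rate. If the couplings are specified at $\mu=M_W$, then $\ell=3.8$ at $\sqrt s=200$~MeV. This exceeds $|k_a|$ unless $d_a$ is within about $0.08$ of an integer.

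To calculate $\chi_{\rm ex}$ we take $G$ and the $g_a$ flavor diagonal. For each flavor the diagrams are then those of the two-loop vacuum polarization in massless QED. The longitudinal part of the propagator drops out by the Ward identity, and the parity-odd part of the loop vanishes by Furry's theorem. The relative correction is thus the same as for a Dirac fermion.

The required integral is known from the study of renormalons \cite{BB}. If the Euclidean photon propagator $e^2/p^2$ is replaced by $C/(p^2)^{1+u}$, the relative two-loop correction to the Adler function is
\begin{equation}
\frac{3C}{16\pi^2}\,\frac{B(u)}{(Q^2)^{u}},\qquad
B(u)=\frac{32}{3(2-u)}\sum_{j=2}^\infty\frac{(-1)^jj}{[j^2-(1-u)^2]^2}. \label{borel}
\end{equation}
To pass to the spectral function one replaces $(Q^2)^{-u}$ by $s^{-u}\sin(\pi u)/\pi u$. The result includes both virtual exchange and real emission. By (\ref{D}), our case is $u=1-d$ and $C=g^2A_d/[2\sin\pi(d-1)]$. Summing over flavors and operators,
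\begin{equation}
{\rm Im}\,\chi_{\rm ex}=\kappa^2\sum_a\rho_a\,\Tr(G^\dagger Gg_a^2)\,\frac{N_*(d_a)}{\sin^2\pi d_a},
\end{equation}
where
\begin{equation}
N_*(d)=\frac{48\sin^2\pi d}{\pi^2(d^2-1)}\sum_{j=2}^\infty\frac{(-1)^jj}{(j^2-d^2)^2}. \label{Nstar}
\end{equation}

The remaining term in (\ref{chi}) has
\begin{equation}
{\rm Im}(\Pi^2D_a)=\kappa^2\rho_a(\ell^2-1+2\ell k_a)
=\kappa^2\rho_a\left[(k_a+\ell)^2-\frac1{\sin^2\pi d_a}\right]. \label{chain}
\end{equation}
Its first part completes a square. Define
\begin{equation}
N_a=\frac{|\Tr(Gg_a)|^2}{\Tr(G^\dagger Gg_a^2)},\qquad
\hat\epsilon_a=\kappa\rho_a\frac{\Tr(G^\dagger Gg_a^2)}{\|G\|^2}.
\end{equation}
By the Cauchy--Schwarz inequality, $N_a$ is at most the number of flavors to which $\cO_a$ couples. The complete second-order spectrum is
\begin{equation}
R=1+\sum_a\frac{\rho_a\left|c_a+\kappa(k_a+\ell)T_a\right|^2}{\kappa\|G\|^2}
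+E_L-\sum_a\hat\epsilon_a\frac{N_a-N_*(d_a)}{\sin^2\pi d_a}, \label{full}
\end{equation}
where $E_L\ge0$ is the part of (\ref{E}) proportional to $h$. Hence, to this order and for all quark couplings,
\begin{equation}
\boxed{\;R(s)\ \ge\ 1-\sum_a\hat\epsilon_a(s)\,\frac{N_a-N_*(d_a)}{\sin^2\pi d_a}\;} \label{floor}
\end{equation}
The right side does not depend on $\mu$. It shows that \emph{a deficit requires $N_a>N_*(d_a)$ for at least one operator.}

For transverse vectors (\ref{floor}) is the exact minimum. It is reached at any given $s$ by $c_a=-\kappa(k_a+\ell)T_a$. This function is continuous on $[0,s_0]$, so polynomials approximate it uniformly. For $d_a>2$ the integral of (\ref{floor}) against (\ref{tree}) is therefore the infimum of the total width over polynomial couplings.

There are two checks of (\ref{Nstar}). As $d\to1$ the sum tends to $3/16$ and $A_d\simeq2\pi(d-1)$, which reproduces the QED correction $3g^2/16\pi^2$. As $\delta=d-2\to0$ the pole of $D$ is a four-neutrino contact interaction. For one flavor the Fierz identity makes its annihilation and exchange loops equal. The coefficient of $\ln s/(\pi^2\delta)$ is $2$ in (\ref{chain}) and $N_*(2)$ in the exchange term, and (\ref{Nstar}) does give $N_*(2)=2$.

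We next bound $N_*$ for $1<d<2$. The terms in (\ref{Nstar}) decrease in magnitude there, so the sum exceeds its first two terms. With $w=d^2$, the product formula for the sine gives
\begin{equation}
N_*(d)\ge\frac{w(w-1)(114-12w-w^2)}{27}\prod_{j\ge4}\left(1-\frac{w}{j^2}\right)^2 .
\end{equation}
The right side is a product of functions which are positive and concave for $1<w\le4$. Its logarithm is concave, so its minimum on an interval lies at an end point. Its values at $d=5/4$, $3/2$ and $2$ are $1.22$, $2.28$ and exactly $2$. Thus
\begin{equation}
N_*>1\quad\mbox{for }\tfrac54\le d<2,\qquad N_*\ge2\quad\mbox{for }\tfrac32\le d<2. \label{crit}
\end{equation}
In the first range an unparticle coupled to one flavor cannot lower the spectrum at any $s$. In the second range this also holds for two flavors.

\subsection{}
The poles at integral $d$ show that contact terms must be included \cite{GIR}. We now allow any $d_a\ge2$, any hermitian $g_a$, and any matrix polynomial $G(s)$. Four-neutrino contact terms count as order $g^2$ and enter only $R_0$. The derivation of (\ref{I}) did not use flavor conservation, so it remains valid.

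Write $d_a-2=n_a+\delta_a$, with $n_a\ge0$ an integer and $|\delta_a|\le1/2$. Adding a real polynomial to $D_a$ only redefines the contact terms, and changing $\mu$ only redefines $c_a(s)$ and the contact terms. We fix these definitions by subtracting at $s=-s_0$:
\begin{equation}
D_a=\frac{A_{d_a}}{2}\,s^{n_a}\,\frac{s_0^{\delta_a}-(-s-i0)^{\delta_a}}{\sin\pi\delta_a},\qquad \mu^2=s_0. \label{sub}
\end{equation}
This propagator is finite at $\delta_a=0$. The rises near $d=2$ and $3$ in \cite{WZ} come from the polynomial which has been moved into $G(s)$.

Let $x=s/s_0\le1$. A once-subtracted dispersion relation for $D_a/s^{n_a}$ gives
\begin{equation}
k_a=\frac{x^{-\delta_a}-\cos\pi\delta_a}{\sin\pi\delta_a}
=\frac{1+x}{\pi}\,{\rm P}\!\!\int_0^\infty\frac{(t/x)^{\delta_a}\,dt}{(t+1)(t-x)}.
\end{equation}
Since $\ln(t/x)/(t-x)>0$, this increases with $\delta_a$. Its values at $\delta_a=\mp1/2$ show that $-\sqrt x\le k_a\le1/\sqrt x$. Also $0\le\sqrt x\,\ell=\sqrt x\ln(1/x)/\pi\le2/\pi e$. Therefore
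\begin{equation}
x\,(k_a+\ell)^2\le\left(1+\frac{2}{\pi e}\right)^2. \label{kl}
\end{equation}

The dimensionless strength of the neutrino coupling is
\begin{equation}
\epsilon_a(s)=\kappa\rho_a\Tr\,g_a^2=x^{d_a-1}\epsilon_a(s_0)\le x\,\epsilon_a(s_0). \label{eps}
\end{equation}
We insert $|T_a|^2\le\|G\|^2\,\Tr\,g_a^2$ in (\ref{I}) and apply the Cauchy--Schwarz inequality to the sum over $a$. Comparison with (\ref{E}) gives $I^2\le4E\sum_a\epsilon_a(s)(k_a+\ell)^2$. By (\ref{kl}) and (\ref{eps}), throughout the physical region,
\begin{equation}
\boxed{\;|I|\le2\sqrt{\eta E},\qquad \eta=\left(1+\frac{2}{\pi e}\right)^2\sum_a\epsilon_a(s_0)\;} \label{uniform}
\end{equation}
The constant is the same for all dimensions and for any number of operators. In particular,
\begin{equation}
R\ge R_0-\eta,\qquad |I|\le\sqrt\eta\,(1+E). \label{cons}
\end{equation}
At fixed contact terms, switching on the quark couplings lowers the spectrum by at most the fraction $\eta$. The same holds for the rate within any experimental cuts.

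\section{}
We first bound $\eta$. We assume that scale invariance holds up to $M_Z$ and that the $g_a$ are constants. The neutrino couplings then induce $Z\to\nu\bar\nu\,\cU$ \cite{CKY}. Let $b$ be its lowest-order width divided by the SM invisible width. The measured invisible width agrees with the SM to better than one percent \cite{PDG}. Virtual corrections might cancel part of the real emission, so we require only $b\le1$. This says that the radiative mode alone does not exceed the whole invisible width.

The unparticle acts as a superposition of vector bosons of squared mass $t=rM_Z^2$, with weight $\rho_a(t)dt/\pi$ \cite{Stephanov}. For one boson and one flavor, the radiative width relative to the two-body width is $g^2F(r)/8\pi^2$, where \cite{DMW}
\begin{equation}
F(r)=\int dy_1dy_2\left[\frac{(y_1^2+y_2^2)(y_1y_2-r)}{y_1^2y_2^2}+\frac{2(1+r)(1+r-y_1-y_2)}{y_1y_2}\right].
\end{equation}
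Here $1-y_i$ are the neutrino energies in units of $M_Z/2$, and the region is $y_1y_2\ge r$, $y_1+y_2\le1+r$. It follows that
\begin{equation}
b=\frac1{\pi^2}\sum_a\epsilon_a(s_0)\,r_0^{1-d_a}\int_0^1dr\,r^{d_a-2}F(r),
\qquad r_0=\frac{s_0}{M_Z^2}=1.508\times10^{-5}. \label{b}
\end{equation}
Both terms in $F$ are non-negative. We keep only the triangle $y_1+y_2\le1$, where $0<r<y_1y_2$, and reduce the second numerator to $2(1-y_1-y_2)$. The $r$ integral is then elementary and leaves two Dirichlet integrals. With $\alpha=d-1$,
\begin{equation}
\int_0^1dr\,r^{\alpha-1}F\ \ge\ \frac{2\Gamma(\alpha)^2}{\Gamma(2\alpha+3)}+\frac{2\Gamma(\alpha)^2}{\alpha\,\Gamma(2\alpha+2)}
=\frac{2(3\alpha+2)\Gamma(\alpha)^2}{\alpha\,\Gamma(2\alpha+3)}\equiv m(\alpha). \label{m}
\end{equation}
The digamma function obeys $\ln y-1/y<\psi(y)<\ln y$. For $\alpha\ge1$ this gives $m'/m>-2\ln5-3>-6.3$. Since $\ln(1/r_0)>11$, the function $r_0^{-\alpha}m(\alpha)$ increases, and the lowest dimension gives the weakest bound. With $m(1)=5/12$ and $m(2)=1/90$ we find
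\begin{equation}
\eta<5.5\times10^{-4}\,b\quad(\mbox{all }d_a\ge2),\qquad
\eta<3.1\times10^{-7}\,b\quad(\mbox{all }d_a\ge3). \label{eta}
\end{equation}
The second case covers the vector primaries of every unitary conformal sector.

We turn to the kaon data. The decay is isotropic and only the pion is seen, so the efficiency is the same function of $s$ for all contributions. Split the expected signal yield as $Y=Y_0+Y_I+Y_E$, in the same way as $R$. Integrating (\ref{uniform}) gives $|Y_I|\le2\sqrt{\eta Y_0Y_E}$ at leading order, and hence
\begin{equation}
Y\ge(1-\eta)Y_E.
\end{equation}
Neither the neutrino couplings nor the contact terms can hide the emission.

We use two counts from \cite{NA62new}. The SM yields refer to a branching ratio of $8.4\times10^{-11}$.

The 2016--2024 sample has 84 events, a background of $30^{+4}_{-3}$ and a SM yield of 43. All events have $s<0.068$~GeV$^2$ \cite{NA62obs}. The Gaussian estimate $(Y-54)^2=1.645^2(Y+30+4^2)$ gives $Y<72$ at 95\% confidence level, or $1.7$ times the SM yield.

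Events with pion momentum above 35~GeV are accepted only for $s>0.026$~GeV$^2$ \cite{NA62obs}. The 2023--2024 sample has 8 of them, with a SM yield of $4.8$. Without background subtraction the Poisson limit is $14.4$, or $3.0$ times the SM yield.

These are simple counting limits, and they neglect the resolution in $s$ and normalization errors of a few percent. For the normalization we take $f_+(0)=0.97$ and $\int ds\,\lambda^{3/2}f_+^2/f_+^2(0)=0.153\,m_K^8$ \cite{MS}. By (\ref{tree}) the reference branching ratio corresponds to $\|G\|^2=G_{\rm ref}^2=1.26\times10^{-20}$~GeV$^{-4}$.

\subsection{}
For a scalar unparticle we use $h\ge1$, which holds for the measured form factors. Its spectrum divided by the reference spectrum is then at least $12\pi A_d|c_S|^2s^{d-2}/G_{\rm ref}^2$. Replacing the power of $s$ by its smallest value in the sample, we get
\begin{equation}
|c_S|^2<\frac{\bar E\,G_{\rm ref}^2}{12\pi A_d\,s_*^{\,d-2}}. \label{limit}
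\end{equation}
Here $(\bar E,s_*)=(1.7,\ 0.068~{\rm GeV}^2)$ if the exponent of $s_*$ is at most zero, and $(3.0,\ 0.026~{\rm GeV}^2)$ if it is positive. The shape of the efficiency is not needed. All terms in (\ref{E}) are non-negative, so the limit holds for each operator in the presence of the others.

\subsection{}
For a vector unparticle with $d>2$ the same argument gives (\ref{limit}) with the exponent $d-3$, for any $\xi\ge0$. Both sets of limits are listed in Table~1. For a conserved current, $d=3$, the limit is $|c|^{-1/2}>21$~TeV.

\begin{table}[h]
\centering
\begin{tabular}{c|cc}
$d$ & $|c_S|$ [GeV$^{-d}$] & $|c_a|$ [GeV$^{1-d}$]\\ \hline
1.5 & $2.2\times10^{-11}$ & needs a gap\\
2 & $1.2\times10^{-10}$ & needs a gap\\
2.5 & $1.6\times10^{-9}$ & $2.4\times10^{-10}$\\
3 & $1.8\times10^{-8}$ & $2.2\times10^{-9}$\\
4 & $3.4\times10^{-6}$ & $5.4\times10^{-7}$
\end{tabular}
\caption{\footnotesize Upper limits on the quark couplings, valid for any $G(s)$ and any neutrino couplings covered by (\ref{eta}) with $b\le1$.}
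\end{table}

By (\ref{cons}) and (\ref{eta}), the interference is nowhere more than $2.4\%$ of the incoherent sum for $d_a\ge2$, and nowhere more than $0.06\%$ for $d_a\ge3$. For comparison, two of the spectra in \cite{WZ} have $(d,|c^l_{\mathcal V}|)=(1.8,0.05)$ and $(2.3,0.08)$. If the couplings are read in MeV units, (\ref{b}) and (\ref{m}) give $b>10^2$ and $b>10^5$.

Finally we evaluate (\ref{floor}). Minimizing the tree-level sum used in \cite{WZ} gives the same expression with $N_*=0$. For the universal coupling considered there $N\simeq3$, so the full calculation multiplies the largest deficit by $1-N_*/3$:
\begin{center}
\begin{tabular}{c|cccc}
$d$ & 1.3 & 1.5 & 1.8 & 2.3\\ \hline
$N_*$ & 1.53 & 2.34 & 2.54 & 0.75\\
$1-N_*/3$ & 0.49 & 0.22 & 0.15 & 0.75
\end{tabular}
\end{center}
For one operator with $1<d<2$ we have $N_*>0$ and $\hat\epsilon N\le\epsilon$. By (\ref{b}) the deficit is then at most $\pi^2b\,r_0^{d-1}/[m(d-1)\sin^2\pi d]$. This is below $2\%$ at each of the values $d=1.1,1.3,1.5,1.7,1.9$ used in \cite{WZ}.

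\section{Conclusion}
We have obtained the inclusive spectrum of $K^+\to\pi^++{\rm Missing~Energy}$ through second order in the unparticle couplings. It has no CP asymmetry. For flavor diagonal couplings without contact terms, it can fall below the SM spectrum only if the effective number of flavors exceeds $N_*(d)$. This never happens for one flavor with $5/4\le d<2$, or for two flavors with $3/2\le d<2$.

For general flavor structure and $d\ge2$, with scale invariance up to $M_Z$, interference lowers the rate by a fraction below $5.5\times10^{-4}$. For a conformal sector the fraction is below $3.1\times10^{-7}$. Under these assumptions a sizable distortion of the pion spectrum would have to come from unparticle emission or from contact terms, and a sizable deficit from contact terms alone.

\end{document}
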